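\documentclass[letter,twocolumn]{jpsj2}

\usepackage{amsmath}

\title{Convergence and Level Flow of One-electron Orbitals
in a Solvated Molecule:\\
Rigorous Fictitious Parameter Analysis for 3D-RISM/SCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{Takami {\it et al.\/} varied a fictitious solute--solvent
coupling $\lambda$ to check a 3D-RISM/SCF simulation and to analyze
its orbital energies.
We replace that numerical check by proofs that cover every solute and
every $\lambda$, for the Kovalenko--Hirata closure and a nonnegative
solvent susceptibility.
On a grid, the solvent equations have exactly one solution, and an
explicit iteration reaches it geometrically from any start.
The coupled level-shifting iteration also converges from any start,
with a shift set by the isolated molecule alone.
The orbital energies are analytic in $\lambda$ except at finitely many
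points.
Smoothness in $\lambda$ does not imply stability, and we give the exact
test.
The change of the spacing distribution is bounded by the difference in
localization between neighboring orbitals.
Without the grid the solvent solution is still unique, but the levels
leave their vacuum values as $\lambda^{7/6}$ instead of $\lambda^2$.
}

\kword{multi-physics simulation, RISM/SCF, existence and uniqueness,
global convergence, one-electron orbital energy, eigenvalue statistics,
localization}

\begin{document}
\maketitle

A multi-physics simulation joins theories that were designed
separately, and it is usually run by passing data between them until
nothing changes.
A standard example is a molecule in water, where the self-consistent
field (SCF) theory of the electrons is joined to the reference
interaction site model (RISM) of the liquid\cite{Ten-no} or to its
three-dimensional form, 3D-RISM\cite{SKH}.
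Both halves are nonlinear.
One therefore has to ask whether a solution exists, whether the
iteration finds it, and whether it is stable.

Takami {\it et al.\/}\cite{Takami} approached these questions by
multiplying the solute--solvent potential by a fictitious parameter
$\lambda$ and taking regularity in $\lambda$ as evidence of stability.
For met-enkephalin they plotted the orbital energies against
$\lambda^2$, found that the Brody parameter falls from $0.52$ in vacuum
to $0.33$ in water, and ascribed its intermediate values to localized
orbitals.
Tao and Galitski\cite{TG} have since computed spacing, velocity and
curvature statistics of isolated molecules in external fields.
Convergence theorems are available for the Hartree--Fock (HF) equations
in vacuum\cite{CLB,Levitt,Ashida}.
For 3D-RISM there are efficient solvers\cite{MDIIS,MK,Gray}, but we
know of no proof of existence, uniqueness or global convergence, either
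for the solvent alone or for the coupled problem.

In this letter we give such proofs, and then use them to obtain exact
results on the motion of the levels.
The results are the statements (I)--(V) below.
No numerical calculation is involved.

We first set up the model of ref.~\citen{Takami}.
Take a finite real basis with overlap matrix $S$, orthonormalized by
$S^{-1/2}$.
A restricted HF state is an orthogonal projector $P$ of fixed rank, and
these projectors form a compact manifold.
The solute energy and the Mulliken charges are
\begin{align}
 E(P)&=2\,{\rm Tr}\,HP+{\rm Tr}\,PG(P),\\
 q_a(P)&=Z_a-2\,{\rm Tr}\,M_aP .
\end{align}
Here $H$ is the core Hamiltonian, $G$ is the linear self-adjoint
Coulomb-exchange map, and
$M_a=\frac12S^{-1/2}(\Pi_aS+S\Pi_a)S^{-1/2}$, where $\Pi_a$ selects the
basis functions of atom $a$.
Note that $\sum_aM_a=1$.
A solvent site $\gamma$, of charge $q_\gamma$ and bulk density
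$\rho_\gamma$, feels the potential
\begin{equation}
\label{eqn:u}
 u=\lambda\sum_a(\ell_a+q_ap_a),\qquad
 p_{a\gamma}({\bf r})=q_\gamma/r_a,
\end{equation}
where $r_a=|{\bf r}-{\bf R}_a|$ and $\ell_{a\gamma}=4\epsilon_{a\gamma}
[(\sigma_{a\gamma}/r_a)^{12}-(\sigma_{a\gamma}/r_a)^6]$.
The solvent is neutral, $\sum_\gamma\rho_\gamma q_\gamma=0$.

Solvent functions are paired by
$(h,c)=\sum_\gamma\rho_\gamma\int h_\gamma c_\gamma\,d{\bf r}$, with
norm $\|\cdot\|$.
Until (V), the integral is a sum over a finite periodic grid on which
$u$ is finite; the kernel $1/r_a$ may be replaced by its Ewald form.
With $g=1+h$ and $\beta=1/k_{\rm B}T$, the 3D-RISM equations are
\begin{equation}
\label{eqn:rism}
 h=Xc,\qquad h=f(h-c-\beta u).
\end{equation}
The operator $X$ is convolution with the site--site susceptibility of
the bulk liquid.
It is self-adjoint, and we assume $X\ge0$.
This holds for the structure factor of any liquid, and for approximate
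input it can be checked at each wave number.
We allow $X$ to be singular, as it is for water at $k=0$.
Reference~\citen{Takami} does not name its closure.
We take the usual one of Kovalenko and Hirata (KH)\cite{KH}, for which
$f(d)=e^d-1$ if $d\le0$ and $f(d)=d$ if $d>0$.

The solvent half is settled by the following statement.

\smallskip\noindent
(I) {\it For every $u$, eqs.~(\ref{eqn:rism}) have exactly one
solution.
Put $Y=(X-1)(X+1)^{-1}$ and}
\begin{equation}
\label{eqn:T}
 T(t)=Y\,[\,2f(t-\beta u)-t\,].
\end{equation}
{\it The iteration $t\leftarrow\frac12[t+T(t)]$ converges geometrically
to $t=h-c$ from every starting point.
If $X>0$, then $T$ itself is a contraction with ratio at most
$\|Y\|<1$, a bound that does not depend on the solute or on $\lambda$.}
\smallskip

To prove this, define
\begin{equation}
 \psi(h)=(1+h)\ln(1+h)-h-\tfrac12h^2\quad(-1\le h\le0),
\end{equation}
with $\psi=0$ for $h>0$ and $\psi=+\infty$ for $h<-1$.
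The function $\psi$ is nonnegative and is $C^2$ for $h>-1$.
It is convex, because $\psi''=\max(1/g-1,0)$.
Since $f^{-1}(h)=h+\psi'(h)$, the closure is equivalent to
\begin{equation}
\label{eqn:closure}
 c+\beta u+\psi'(h)=0 .
\end{equation}
Write $h=X^{1/2}\xi$ and consider
\begin{equation}
\label{eqn:J}
 J(\xi)=\tfrac12\|\xi\|^2+(\psi(h),1)+\beta(u,1+h).
\end{equation}
This is the KH counterpart of the functional given by Sergiievskyi
{\it et al.\/}\cite{Serg} for the hypernetted-chain (HNC) closure.
Unlike that functional, it is always strongly convex.
Convexity was used earlier by Pastore\cite{Pastore} to select the
solution of the mean spherical approximation.

Being strongly convex, lower semicontinuous and finite at $\xi=0$, $J$
has a unique minimizer.
There $h>-1$ everywhere: otherwise, since $\psi'\to-\infty$ as
$h\to-1$, shrinking $\xi$ slightly would lower $J$.
The gradient therefore vanishes, which gives $\xi=X^{1/2}c$ with $c$
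defined by eq.~(\ref{eqn:closure}).
Hence $h=Xc$, and a solution exists.
For the difference of two solutions, convexity of $\psi$ gives
\begin{equation}
\label{eqn:unique}
 0\le(\delta c,X\delta c)=(\delta c,\delta h)
 =-(\delta\psi',\delta h)\le0 .
\end{equation}
Thus $\delta h=X\delta c=0$, and $\delta c=0$ by
eq.~(\ref{eqn:closure}).

For the iteration, put $h=f(t-\beta u)$ and $c=h-t$.
Then $t=T(t)$ reads $h-c=Y(h+c)$, which is the same as $h=Xc$.
Because $0<f'\le1$,
\begin{equation}
 T(t)-T(\tilde t)=Y(2\Gamma-1)(t-\tilde t),
\end{equation}
where $\Gamma$ is diagonal with entries in $(0,1]$.
As $\|Y\|\le1$ and $\|2\Gamma-1\|\le1$, the last claim of (I) follows.
In general the iterates stay in a ball around the solution, and on this
ball $\Gamma\ge\Gamma_0$ for some $\Gamma_0>0$.
The matrix $\frac12[1+Y(2\Gamma-1)]$ can preserve the norm of a vector
$x$ only if $Y(2\Gamma-1)x=x$.
In that case $\hat h=\Gamma x$ and $\hat c=(\Gamma-1)x$ satisfy
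$\hat h=X\hat c$, so that
$0\le(\hat c,X\hat c)=-(x,\Gamma(1-\Gamma)x)\le0$.
This forces $\Gamma x=X\hat c=0$, and so $x=0$.
The norm of the matrix is thus less than $1$, uniformly on the compact
set $\Gamma_0\le\Gamma\le1$.
This proves (I).

One step costs one evaluation of the closure and one pair of fast
Fourier transforms.
The scheme is an instance of the splitting method of Lions and
Mercier\cite{LM}, and resembles that of Eyre and Milton\cite{EM} for
composites.
What makes it explicit here is that the KH closure is exactly the
resolvent $(1+\psi')^{-1}$.

Statement (I) is false for HNC and for its partial series
expansions\cite{PSE} of order two or more.
With a single unknown and a number $X>1$, eqs.~(\ref{eqn:rism}) reduce
to $\beta u=(1-1/X)f(d)-d$.
For these closures the right side tends to $+\infty$ at both ends.
There is then no solution for small enough $\beta u$, and there are at
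least two for large $\beta u$.

We now couple the solvent to the electrons.
Inserting eq.~(\ref{eqn:closure}) into eq.~(\ref{eqn:J}) gives
$\min J=(\frac12h^2\Theta(-h)-c-\frac12hc,\,1)$, which is the familiar
KH expression for $\beta\Delta\mu$.
Let $\xi$ and $\tilde\xi$ be the minimizers for charges $q$ and
$\tilde q$.
Evaluating the functional for $\tilde q$ at $\xi$ and using strong
convexity, we obtain
\begin{equation}
\label{eqn:concave}
 \Delta\mu(\tilde q)\le\Delta\mu(q)+y\cdot(\tilde q-q)
 -\frac{\|\tilde\xi-\xi\|^2}{2\beta},
\end{equation}
where $y_a=\lambda(p_a,g)$ is the solvent potential on atom $a$.
The implicit function theorem, applied to $h+X[\beta u+\psi'(h)]=0$,
shows that $h$ is $C^1$ in $u$, with $\delta h=-\beta R\,\delta u$ and
\begin{equation}
 R=X^{1/2}\bigl(1+X^{1/2}\psi''X^{1/2}\bigr)^{-1}X^{1/2}.
\end{equation}
Thus $0\le R\le X$.
It follows that $\Delta\mu$ is $C^2$ and concave in $q$, with gradient
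$y$ and Hessian $-K$, where
\begin{equation}
 K_{ab}=\beta\lambda^2(p_a,Rp_b).
\end{equation}

The total free energy $A(P)=E(P)+\Delta\mu(q(P))$ has derivative $2F$,
where
\begin{equation}
\label{eqn:fock}
 F(P)=H+G(P)-\sum_ay_aM_a
\end{equation}
is the solvated Fock matrix of ref.~\citen{Takami}.
In the Frobenius norm, the gradient of $A$ along the manifold has
length $2\|[F,P]\|$.
We call $P$ a solution if $[F(P),P]=0$; this is the Roothaan equation,
with no condition on the order of the occupied levels.
By compactness, a solution minimizing $A$ exists for every $\lambda$.

We consider two procedures, each of which first solves
eqs.~(\ref{eqn:rism}) for the charges of $P_n$ to obtain $\xi_n$ and
$y_n$.
The first is the undamped alternation used in ref.~\citen{Takami}, in
which $P_{n+1}$ is a stationary point of $E+y_n\cdot q$.
We require only that this function be no larger at $P_{n+1}$ than at
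$P_n$.
The second needs no inner SCF loop: $P_{n+1}$ projects onto the lowest
eigenvectors of $F(P_n)-bP_n$, with ties broken arbitrarily.
Let $L\ge0$ be a constant such that ${\rm Tr}\,QG(Q)\le L\|Q\|^2$ for
all symmetric $Q$.

\smallskip\noindent
(II) {\it Fix any $\lambda$ and any $P_0$.
In the first procedure the solvent distribution converges, and every
accumulation point of $P_n$ is a solution with that distribution.
In the second, if $b>L$, the whole sequence $P_n$ converges to a
solution, and the orbital energies converge with it.}
\smallskip

The condition $b>L$ involves neither the solvent nor $\lambda$.
The convergence of level shifting in vacuum\cite{CLB,Levitt} therefore
survives solvation of any strength, with no increase of the shift.

The proof uses a known property of definable functions, that is,
functions whose graphs are described by finite formulas built from real
constants, $+$, $\times$, $<$, $\exp$, logical connectives and
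quantifiers.
These form an o-minimal structure\cite{Wilkie}, and $A$ is one of them
by eq.~(\ref{eqn:J}).
For a definable $C^1$ function on our compact manifold and any value
$A_\infty$, the Kurdyka--{\L}ojasiewicz inequality\cite{KL} provides a
concave increasing function $\Phi$, continuous at $0$ with $\Phi(0)=0$
and $C^1$ to the right of $0$, such that
\begin{equation}
\label{eqn:KL}
 \Phi'\bigl(A(P)-A_\infty\bigr)\,\|{\rm grad}\,A(P)\|\ge1
\end{equation}
whenever $A(P)-A_\infty$ is positive and small enough.

Following the usual argument\cite{ABS}, suppose that numbers $d_n\ge0$
and constants $C_1,C_2>0$ satisfy
\begin{equation}
\label{eqn:descent}
\begin{split}
 A(P_n)-A(P_{n+1})&\ge C_1d_n^2,\\
 \|{\rm grad}\,A(P_{n+1})\|&\le C_2d_n .
\end{split}
\end{equation}
Then $A(P_n)$ decreases to a limit $A_\infty$.
If the limit is reached, $d_n=0$ from that point on.
Otherwise put $\Phi_n=\Phi(A(P_n)-A_\infty)$.
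For large $n$, concavity and eq.~(\ref{eqn:KL}) give
$\Phi_n-\Phi_{n+1}\ge C_1d_n^2/(C_2d_{n-1})$, whence
$2d_n\le d_{n-1}+(C_2/C_1)(\Phi_n-\Phi_{n+1})$.
Summation shows that $\sum d_n<\infty$ in both cases.

For the first procedure take $d_n=\|\xi_{n+1}-\xi_n\|$.
Equation~(\ref{eqn:concave}) and our requirement on $P_{n+1}$ give the
first line of eq.~(\ref{eqn:descent}) with $C_1=1/(2\beta)$.
Stationarity of $P_{n+1}$ gives
\begin{equation}
 [F(P_{n+1}),P_{n+1}]=\sum_a(y_n-y_{n+1})_a[M_a,P_{n+1}],
\end{equation}
and $|(y_n-y_{n+1})_a|\le|\lambda|\,\|X^{1/2}p_a\|\,d_n$, which is the
second line.
Hence $\xi_n$ converges and the gradient tends to zero, as claimed.

For the second procedure take $Q=P_{n+1}-P_n$ and $d_n=\|Q\|$.
The choice of $P_{n+1}$ implies ${\rm Tr}\,[F(P_n)-bP_n]Q\le0$, and
${\rm Tr}\,P_nQ=-d_n^2/2$.
By eq.~(\ref{eqn:concave}) the solvent adds nothing positive beyond
first order, so that
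\begin{align}
 A(P_{n+1})-A(P_n)&\le2\,{\rm Tr}\,F(P_n)Q+{\rm Tr}\,QG(Q)\notag\\
 &\le-(b-L)\,d_n^2 .
\end{align}
Since $P_{n+1}$ commutes with $F(P_n)-bP_n$,
\begin{multline}
 [F(P_{n+1}),P_{n+1}]\\
 =[F(P_{n+1})-F(P_n)-bQ,\,P_{n+1}].
\end{multline}
This is $O(d_n)$ because $F$ is $C^1$.
Thus eq.~(\ref{eqn:descent}) holds, $P_n$ is a Cauchy sequence, and its
limit is a solution.
This proves (II).

We next let $\lambda$ vary.
At a solution, let $D$ be the Hessian of $E+y\cdot q$ on the manifold
with $y$ held fixed, and let $B$ be the derivative of $q(P)$.
If $D>0$, so that the SCF part is stable by itself, the implicit
function theorem gives an analytic local minimizer $P[y]$ for nearby
$y$.
Its charges obey $\partial q/\partial y=-\alpha$, where
$\alpha=BD^{-1}B^{\rm T}\ge0$ is, up to sign, the charge response
kernel of Morita and Kato\cite{Morita}.

\smallskip\noindent
(III) {\it Minimizers of $A$ can be chosen so that, apart from finitely
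many points of $0\le\lambda\le1$, the quantities $P$, $g$, the orbital
energies $\varepsilon_j$ and the delocalization indices $W_j$ of
ref.~\citen{Takami} are analytic in $\lambda$.
Each level spacing is piecewise monotone, with finitely many pieces.
At any solution with $D>0$, the eigenvalues of $K\alpha$ are real and
nonnegative.
The solution is a nondegenerate local minimum of $A$ if and only if the
largest of them, $r$, is less than $1$.}
\smallskip

The set of minimizing pairs $(\lambda,P)$ is definable.
By definable choice\cite{vdD}, one can select a definable minimizer and
a definable orthonormal eigenbasis of $F$ for each $\lambda$.
All the listed quantities are then definable functions of one variable.
Such a function is analytic off a finite set\cite{DM}, and is monotone
on each of finitely many intervals\cite{vdD}.
For the second part, the Hessian of $A$ is $D-B^{\rm T}KB$.
It is positive definite exactly when all eigenvalues of the nonnegative
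matrix $D^{-1/2}B^{\rm T}KBD^{-1/2}$ are below $1$, and the nonzero ones
coincide with those of $K\alpha$.
This proves (III).
Moreover, $K\alpha$ is the Jacobian of the alternation
$y\mapsto\nabla\Delta\mu(q(P[y]))$, so $r$ is also its local
convergence factor.

The exceptional points can really occur, and regularity in $\lambda$
cannot replace the test $r<1$.
The mechanism is the well-known breaking of symmetry by a polar
solvent\cite{KimHynes}.
Take two equivalent atoms on a symmetric grid, each with $Z_a=1$ and
one basis function, and let $S=1$, $G=0$, $H=-\tau\sigma_x$ with
$\tau>0$.
For two electrons,
$P=\frac12(1+\sigma_x\cos\theta+\sigma_z\sin\theta)$,
$E=-2\tau\cos\theta$ and $q_2=-q_1=\sin\theta$.
By symmetry the delocalized state $\theta=0$ is a solution for all
$\lambda$.
Its levels are $C^1$ in $\lambda$ and keep the spacing $2\tau$, so it
shows no sign of trouble when $\lambda$ is varied.
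However, at $\theta=0$,
\begin{equation}
 \partial_\theta^2A=2\tau-\beta\lambda^2\bigl(p_1-p_2,R(p_1-p_2)\bigr).
\end{equation}
The last term does not depend on $\tau$, and it is nonzero for
$\lambda>0$ if $X(p_1-p_2)\ne0$.
For small $\tau$ this regular solution is therefore a local maximum
near $\lambda=1$, where the minimizers are polarized toward one atom.
For small $\lambda$ it is the unique minimizer, since $K=O(\lambda^2)$
uniformly in $\theta$.
The minimizer thus fails to be analytic somewhere in between.

We turn to the interaction and localization of the orbitals.
Consider a stable branch, meaning one with $D>0$ and $r<1$.
It is $C^1$ in $\lambda$ by the implicit function theorem.
With a dot denoting $d/d\lambda$, differentiation of
$y_a=\lambda(p_a,g)$ and of eq.~(\ref{eqn:fock}) gives
\begin{gather}
 [(1-K\alpha)\dot y]_a=(p_a,\,g-\beta Ru),\\
\label{eqn:Fdot}
 \dot F=-\sum_a\dot y_aN_a,\qquad
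 N_a=M_a-G\Bigl(\frac{\partial P[y]}{\partial y_a}\Bigr).
\end{gather}
For eigenvectors $|\phi_j\rangle$ of $F$, define
$w_a^{jk}=\langle\phi_j|N_a|\phi_k\rangle$.
The diagonal element $w_a^{jj}$ is the Mulliken population of orbital
$j$ on atom $a$, corrected for the relaxation of the other electrons.
Put $\omega=\frac12(\max_a\dot y_a-\min_a\dot y_a)$.
Unfold $m$ consecutive spacings as
$s_j=(\varepsilon_{j+1}-\varepsilon_j)/\Delta_j$, with local mean
spacings $\Delta_j$ common to all $\lambda$.
Let $I_\lambda(s)$ be the fraction of the $s_j$ not exceeding $s$; this
is the integrated distribution to which a Brody curve is fitted.

\smallskip\noindent
(IV) {\it On a stable branch, for simple levels $j\ne k$,}
\begin{align}
\label{eqn:coupling}
 |\langle\phi_j|\dot F|\phi_k\rangle|&\le\omega\sum_a|w_a^{jk}|,\\
\label{eqn:velocity}
 |\dot\varepsilon_j-\dot\varepsilon_k|
 &\le\omega\sum_a|w_a^{jj}-w_a^{kk}| .
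\end{align}
{\it If the branch covers $0\le\lambda\le1$ and the levels concerned
are simple except at finitely many points, then}
\begin{multline}
\label{eqn:spacing}
 \int_0^\infty|I_1(s)-I_0(s)|\,ds\\
 \le\int_0^1\frac{\omega}{m}\sum_{j,a}
 \frac{|w_a^{j+1,j+1}-w_a^{jj}|}{\Delta_j}\,d\lambda .
\end{multline}

Indeed, adding the same constant to every $y_a$ leaves $P[y]$
unchanged, because the total charge is fixed.
Hence $\sum_aN_a=1$ and $\sum_aw_a^{jk}=\delta_{jk}$.
By eq.~(\ref{eqn:Fdot}),
$\langle\phi_j|\dot F|\phi_k\rangle=-\sum_a\dot y_aw_a^{jk}$, and for
$j=k$ this equals $\dot\varepsilon_j$.
The weights in eqs.~(\ref{eqn:coupling}) and (\ref{eqn:velocity}) sum
to zero, so we may subtract from $\dot y_a$ the midpoint of its range.
Both bounds follow.
Finally, the left side of eq.~(\ref{eqn:spacing}) is at most
$m^{-1}\sum_j|s_j(1)-s_j(0)|$, and integration of
eq.~(\ref{eqn:velocity}) proves (IV).

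That level velocities probe localization is known from disordered
conductors\cite{FM}.
Here the relation holds for an individual molecule, with the full
nonlinear response of the solvent and of the electrons.
It makes one direction of the link suggested in ref.~\citen{Takami}
exact: the solvent can alter the spacing distribution only to the
extent that neighboring orbitals populate the atoms differently.

It remains to remove the grid.
In three-dimensional space we assume that the matrix $X(k)$ satisfies,
for some constant $C$,
\begin{equation}
\label{eqn:hyp}
\begin{gathered}
 \frac{k^2}{C(1+k^2)}\le X(k)\le C,\qquad
 \|X(k)-1\|\le\frac Ck,\\
 \sum_{\gamma\gamma'}\rho_\gamma q_\gamma X_{\gamma\gamma'}(k)
 q_{\gamma'}\le Ck^2 .
\end{gathered}
\end{equation}
This is the behavior expected of a stable liquid of rigid, neutral,
polar molecules.
The $1/k$ decay comes from the intramolecular terms $\sin kl/kl$, and
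the last line expresses the neutrality of each molecule.

\smallskip\noindent
(V) {\it Under eq.~(\ref{eqn:hyp}), for every $\lambda>0$ and every
$q$, eqs.~(\ref{eqn:rism}) have exactly one solution of the form
$h=X^{1/2}\xi$, $c=X^{-1/2}\xi$ with $\xi\in L^2$.
As $\lambda\to0$, uniformly for bounded $q$,}
\begin{gather}
\label{eqn:onset}
 y_a=\kappa_a\lambda^{7/6}+O(\lambda^{29/24}),\\
 \kappa_a=-2\pi\,\Gamma(\tfrac56)\sum_\gamma\rho_\gamma q_\gamma
 (4\beta\epsilon_{a\gamma})^{1/6}\sigma_{a\gamma}^2 .
\end{gather}
{\it Suppose also that $E$ has a unique minimizer, with $D>0$, and that
$\varepsilon_j(0)$ is simple.
Then, for the minimizers of $A$ and with $w_a^{jj}$ taken in vacuum,}
\begin{equation}
\label{eqn:law}
 \varepsilon_j(\lambda)=\varepsilon_j(0)
 -\lambda^{7/6}\sum_a\kappa_aw_a^{jj}+O(\lambda^{29/24}).
\end{equation}

For the proof, write $\beta u=\lambda(U+v)$, where
$U=\beta\sum_a\max(\ell_a,0)$ has compact support.
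The remainder $v$ consists of the $p_a$ and of a bounded integrable
function.
The last line of eq.~(\ref{eqn:hyp}) and the bound $X\le C$ give
$X^{1/2}p_a\in L^2$, so $\|X^{1/2}v\|$ is bounded for bounded $q$.
By neutrality, $y_a=\lambda(X^{1/2}p_a,\xi)$.
Up to a constant independent of $q$, the functional becomes
\begin{equation}
 J=\tfrac12\|\xi\|^2+\lambda(X^{1/2}v,\xi)+(\Psi(h),1),
\end{equation}
where $\Psi(h)=\psi(h)+\lambda U(1+h)\ge0$.
It is strongly convex, and lower semicontinuous by Fatou's lemma.

Since $\|X^{-1/2}(k)\|\le{\rm const}\,(1+1/k)$, every bounded function
of compact support lies in the range of $X^{1/2}$.
In particular $J$ is finite at $h_0=e^{-\lambda U}-1$, and so it has a
unique minimizer.
Comparing it with points on the segment toward any $\tilde\xi$ with
finite $J$, we find
\begin{equation}
\label{eqn:vi}
 (\xi+\lambda X^{1/2}v,\,\tilde\xi-\xi)
 +(\Psi(\tilde h)-\Psi(h),1)\ge0 .
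\end{equation}
The same bound on $X^{-1/2}$ shows that the Fourier transform of
$c=X^{-1/2}\xi$ is in $L^1+L^2$, so $c\in L^\infty+L^2$.
In eq.~(\ref{eqn:vi}), let $\tilde h$ equal a rational number $z>-1$ on
a bounded set where $h$ and $U$ are bounded, and equal $h$ elsewhere.
The set being arbitrary, $h({\bf r})$ minimizes
$(c+\lambda v)z+\Psi(z)$ over $z$ at almost every point.
This gives $h>-1$ and eq.~(\ref{eqn:closure}), so a solution exists.

For two solutions, the set where either has $h<-\frac12$ has finite
measure, and $\delta c\in L^\infty+L^2$ is square integrable on it.
Elsewhere $|\psi'(h)|\le|h|$, and $h\in L^2$.
Hence $\delta c=-\delta\psi'\in L^2$, and eq.~(\ref{eqn:unique}) again
gives uniqueness.

To find the onset, note that $\Psi'(h_0)=-h_0$.
By convexity, $\Psi(h)-\Psi(h_0)\ge-h_0(h-h_0)$.
Add this to eq.~(\ref{eqn:vi}) with $\tilde h=h_0$, and put
$\zeta=\xi-X^{-1/2}h_0$.
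The result is
\begin{equation}
 \|\zeta\|^2\le
 \bigl((X^{1/2}-X^{-1/2})h_0-\lambda X^{1/2}v,\ \zeta\bigr).
\end{equation}
Equation~(\ref{eqn:hyp}) implies
$\|X^{1/2}-X^{-1/2}\|\le{\rm const}/k$ for all $k$.
By the Hardy--Littlewood--Sobolev inequality, this multiplier is
bounded from $L^{6/5}$ to $L^2$.
Since $|h_0|\le\min(1,\lambda U)$,
\begin{equation}
 \int|h_0|^{6/5}d{\bf r}\le\int|h_0|\,d{\bf r}=O(\lambda^{1/4}).
\end{equation}
Therefore $\|\zeta\|=O(\lambda^{5/24})$ and
$y_a/\lambda=(p_a,h_0)+O(\lambda^{5/24})$.

In $(p_a,h_0)$, the region outside a small fixed ball around atom $a$
contributes $O(\lambda^{1/4})$.
Inside the ball, $U=\eta r_a^{-12}+O(r_a^{-6})$ with
$\eta=4\beta\epsilon_{a\gamma}\sigma_{a\gamma}^{12}$.
If $\eta=0$, then $U$ is bounded there and the contribution is
$O(\lambda)$.
Otherwise, dropping the remainder changes the integral by at most a
constant times
$\int\lambda r^{-5}e^{-\lambda\eta/(2r^{12})}dr=O(\lambda^{2/3})$, and
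extending the ball to all space costs $O(\lambda)$.
What is left is
\begin{equation}
 \int_0^\infty4\pi r\bigl(e^{-\lambda\eta/r^{12}}-1\bigr)dr
 =-2\pi\,\Gamma(\tfrac56)(\lambda\eta)^{1/6},
\end{equation}
which proves eq.~(\ref{eqn:onset}).

Equation~(\ref{eqn:concave}) remains valid without the grid.
It shows that a minimizer of $A$ also minimizes $E+y\cdot q$ with its
own $y$ held fixed.
For small $y$ that minimizer is $P[y]$, because the vacuum minimizer is
unique and nondegenerate.
A simple level is analytic in $y$, with
$\partial\varepsilon_j/\partial y_a=-w_a^{jj}$.
This gives eq.~(\ref{eqn:law}) and completes the proof of (V).

The coefficient $\kappa_a$ does not contain the solute charges; it is
the potential inside the cavity that is beginning to form.
It is positive for water models whose only Lennard-Jones site is the
oxygen.
The effect is the electronic counterpart of the known end-point
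singularity of the solvation free energy\cite{Simonson}.
On a fixed grid, by contrast, $h=O(\lambda)$ and so
$y=O(\lambda^2)$.
A quadratic onset is thus a property of the grid, and it is lost in the
continuum whenever the sum in eq.~(\ref{eqn:law}) is nonzero.
We expect the new law to be visible only when the cavity radius, of
order $\lambda^{1/12}\sigma$, is small on the molecular scale.
We do not claim that it describes the range plotted in
ref.~\citen{Takami}.

Some questions are left for future work.
The limit in (II) is a solution but need not be the global minimum, and
each solvent step is assumed to be fully converged.
Statements (II)--(IV) and the iteration in (I) are proved on a grid
only.
The finite number in (III) is not given explicitly.
Equation~(\ref{eqn:spacing}) bounds the size of the change in the level
statistics but not its direction, so we have not proved that water
lowers the Brody parameter.

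In summary, 3D-RISM with the KH closure is a strongly convex problem,
and its free energy is concave in the solute charges.
From these two facts we have obtained a unique solvent solution,
globally convergent procedures for the solvent and for the coupled
system, and an exact stability test, all valid at any coupling
strength.
The same structure bounds the solvent effect on level spacings in terms
of orbital localization, and it fixes the exponent $7/6$ with which the
fictitious parameter switches that effect on.

\end{document}
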